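\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\zb}{\bar z}
\newcommand{\wb}{\bar w}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\HH}{\mathbb H}
\newcommand{\Disc}{\operatorname{Disc}}

\title{\bf The Hopf Algebra Structure of a Class of Three Mass Non-Planar Feynman Diagrams at All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ananthanarayan, Das and Wyler reconstructed the two-loop non-planar diagram with massless propagators and three external scales, in four dimensions, from its cut in one channel. We extend their result to a class of diagrams with any number of loops and unbounded genus, to propagator powers near arbitrary integers, and to all orders in $\eps$ around any even dimension. We prove that every expansion coefficient is a combination of multiple polylogarithms with the alphabet $\{z,\zb,1-z,1-\zb,z-\zb\}$ and with multiple zeta values as constants. The fifth letter cannot be dropped: every crossed ladder with three or more loops needs it already in four dimensions. The symbol follows from one cut by a closed recursion, and the cut fixes the full function up to explicit elementary terms. The same proof shows that the non-planar three-loop massless propagator contains only multiple zeta values at every order in $\eps$.
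\end{abstract}

\section{Introduction}

Abreu, Britto, Duhr and Gardi \cite{ABDG}, building on \cite{Duhr}, related the cuts of a Feynman integral to its coproduct in the Hopf algebra of multiple polylogarithms. One computes a cut, completes it to a symbol with the first-entry and integrability conditions, and integrates the symbol. The method presupposes that the integral is polylogarithmic and that its alphabet is known.

Ananthanarayan, Das and Wyler \cite{ADW} carried out this programme for the two-loop non-planar three mass diagram, with unit propagator powers in four dimensions. They found the alphabet $\{z,\zb,1-z,1-\zb\}$ of the planar ladder and recovered the result of Ussyukina and Davydychev \cite{UD}. The alphabet was obtained by inspection, and the terms beyond the symbol were fitted numerically. They left other non-planar diagrams as an open problem.

More is known from other methods. At two loops the $\eps$-expansions need one further letter, $z-\zb$ \cite{CD,Pdiv}. Panzer showed that all massless three-point graphs up to three loops are linearly reducible, and that letters such as $1-z\zb$ then occur \cite{Pdiv}. For any number of loops, he proved that graphs of vertex-width three are polylogarithmic to all orders in $\eps$ \cite{Pthesis}, extending Brown's theorem on vacuum graphs \cite{Bperiods}. Graphs of vertex-width three are planar.

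In position space, the theory of graphical functions treats many non-planar graphs in even integer dimensions \cite{Sgf,BS}. It appends edges by inverting a Laplacian, which requires an integer momentum-space power. Its extension to non-integer dimensions relies in part on well-tested conjectures \cite{S7}. Recently Jiang \cite{Jiang} and Schnetz \cite{Sdual} showed that a momentum-space three-point integral equals the graphical function of the same graph with one extra leg. The power on this leg depends on $\eps$ even when all other powers equal one, so the Laplacian cannot append it.

We remove this restriction. Appending an edge of any weight is written as an integral over the upper half-plane, and we prove that this integral preserves the five-letter polylogarithms. Our main result, Theorem~\ref{main}, gives the alphabet and the constants of an infinite class of non-planar diagrams to all orders in the regulators. Theorems~\ref{symb} and \ref{full} then establish the reconstruction from a single cut for the whole class.

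Sec.~2 collects the facts on polylogarithms that we use, and Sec.~3 defines the diagrams and states the main theorem. Secs.~4 and 5 contain the two steps of its proof. In Sec.~6 we combine them and treat crossed ladders and propagators. The symbol is reconstructed in Sec.~7 and the full function in Sec.~8. Sec.~9 concludes, and the Appendix deals with the divergences.

\section{Brief overview of polylogarithms, symbols and cuts}

\subsection{Multiple polylogarithms}

As usual, $G(a_1,\dots,a_m;t)=\int_0^t G(a_2,\dots,a_m;t')\,dt'/(t'-a_1)$, with $G(0,\dots,0;t)=\log^m t/m!$. Let $\cZ$ be the $\mathbb Q$-algebra of multiple zeta values, and put
\[
\cO_n=\mathbb Q\Big[t_i,\ \frac1{t_i},\ \frac1{1-t_i},\ \frac1{t_i-t_j}\Big]_{1\le i,j\le n,\ i\ne j}.
\]
On the cell $1>t_1>\dots>t_n>0$, let $\cP_n^{\mathbb R}$ be the ring generated by $\cZ$, $\cO_n$ and all $G(\vec a;t_k)$ with entries in $\{0,1,t_1,\dots,t_{k-1}\}$. Its elements are real. Since $\pi^2\in\cZ$, the space $\cP_n=\cP_n^{\mathbb R}+i\pi\cP_n^{\mathbb R}$ is also a ring. A holomorphic germ at any configuration of distinct points $t_i\ne0,1$ is \emph{of class $\cP_n$} if it is an analytic continuation of an element of $\cP_n$.

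These are Brown's polylogarithms on the moduli space $\mathcal M_{0,n+3}$. We use the following properties \cite{Bmoduli,BB}.
\begin{itemize}
\item[(P1)] The class is stable under differentiation, monodromy, and permutations of the $n+3$ points $0,1,\infty,t_1,\dots,t_n$.
\item[(P2)] A germ of class $\cP_n$ has a primitive of class $\cP_n$ in each variable.
\item[(P3)] Near a point where the boundary of $\overline{\mathcal M}_{0,n+3}$ is $y_1\cdots y_k=0$ in local coordinates, such a function is a polynomial in the $\log y_i$. Its coefficients are holomorphic up to poles on $y_i=0$. In the expansion in $y=t_n-\sigma$, with $\sigma\in\{0,1,t_j\}$, or in $y=1/t_n$, the coefficients are of class $\cP_{n-1}$. In the expansion in $y=t_{n-1}$ at fixed $\tau=t_n/t_{n-1}$, they are finite sums of products of a function of $\tau$ of class $\cP_1$ and a function of class $\cP_{n-2}$.
\end{itemize}

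\subsection{Admissible functions}

Put $u=z\zb$ and $v=(1-z)(1-\zb)$. We treat $z$ and $\zb$ as independent variables. When we write $z\in\HH$, the upper half-plane, $\zb$ is the complex conjugate.

A function $f(u,v)$ is \emph{admissible} if it is real-valued and real-analytic for $u,v>0$, and lies in $\cP_2^{\mathbb R}$ on the cell $1>z>\zb>0$. Such a function is single-valued in the Euclidean region. It has prefactors in $\cO_2$, constants in $\cZ$, and letters in
\begin{equation}\label{alph}
\mathcal A=\{z,\ \zb,\ 1-z,\ 1-\zb,\ z-\zb\}.
\end{equation}

\begin{lemma}\label{real}
Let $f$ be real-valued and real-analytic for $u,v>0$. If $f$ or $i\pi f$ is of class $\cP_2$ near one point of $\HH$, then $f$ is admissible.
\end{lemma}
\begin{proof}
Continue through $\HH$ towards the interval $(0,1)$, where $f$ is holomorphic in $z$ and $\zb$, and then into the cell, avoiding $z=\zb$. By (P1), $f$ or $i\pi f$ equals $A+i\pi B$ there, with $A,B\in\cP_2^{\mathbb R}$. Since $f$ is real, $f=A$ in the first case and $f=B$ in the second.
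\end{proof}

Admissible functions form a ring which contains $\cZ$, $u^{\pm1}$, $v^{\pm1}$, $\log u$ and $\log v$. By (P1) and Lemma~\ref{real}, it is stable under $(z,\zb)\to(1-z,1-\zb)$ and $(z,\zb)\to(1/z,1/\zb)$.

\subsection{The symbol and the integrability condition}

Once a base point is fixed, a complex linear combination $f$ of elements of $\cP_2$ is, in a unique way, a combination of iterated integrals of the forms $d\log x$, $x\in\mathcal A$, with coefficients in $\mathbb C\otimes\cO_2$ \cite{Chen,Bmoduli}. The \emph{length} $n$ of $f$ is the largest number of integrations that occurs. The \emph{symbol} $\cS(f)$ is the part of length $n$, written as a sum of words. For a pure function of weight and length $n$ it is the maximal iteration $\Delta_{1,\dots,1}f$ of the coproduct.

The symbol is integrable: it vanishes if the letters $x\otimes y$ in two given adjacent slots are replaced by $d\log x\wedge d\log y$. Write $\cS(f)=\sum_x x\otimes \cS_x$. The change of $f$ under continuation along a loop $\gamma$ has length at most $n-1$, and its part of length $n-1$ is
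\begin{equation}\label{mono}
\sum_{x\in\mathcal A}\Big(\oint_\gamma d\log x\Big)\,\cS_x .
\end{equation}

\subsection{Disc and Cut}

Let $\Disc_u f$ be the change of $f$ when $\zb$ circles $0$ once counterclockwise, starting in the cell. Let $\Disc_v f$ be the change when $z$ circles $1$. For a Feynman integral, Cutkosky's rule identifies these with the sums of cuts in the channels $u$ and $v$, up to sign and continuation to the physical region \cite{ABDG}.

\section{The Diagrams}

Let $\sG$ be a connected graph with $L$ loops and three distinct marked vertices, at which the momenta $p_1,p_2,p_3$ enter. We use Euclidean signature and set $(p_1^2,p_2^2,p_3^2)=(1,u,v)$. With $k_e$ the momentum of the edge $e$, the integral
\begin{equation}
I_\sG=\int\prod_{j=1}^L\frac{d^Dl_j}{\pi^{D/2}}\ \prod_e\frac1{(k_e^2)^{\nu_e}}
\end{equation}
is a meromorphic function of $D$ and the $\nu_e$.

We call a marked graph \emph{constructible} if it is obtained from copies of the graph with three marked vertices and no edges by the following operations.
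\begin{itemize}
\item[(O1)] Join two marked vertices by an edge.
\item[(O2)] Glue two graphs along their three marked vertices.
\item[(O3)] Add a new vertex and move one of the marks to it. Join it by one edge, or by none, to the vertex that carried this mark.
\end{itemize}
The name and the operations come from graphical functions \cite{Sgf,BS}, but here they carry no conditions on the weights. Operations (O1) and (O3) alone stay within vertex-width three. The gluing (O2) produces the non-planar diagrams.

For example, two three-pointed stars glue to $K_{2,3}$, the diagram of \cite{ADW}. Applying (O3) at the marks 2 and 3, and then (O1) between them, adds a rung. After $L-2$ such steps we obtain the $L$-loop \emph{crossed ladder}, in which the two rungs nearest to $p_1$ cross. Gluing $n$ stars gives $K_{n,3}$, whose genus grows with $n$. The operations can be nested to any depth.

\begin{theorem}\label{main}
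Let $\sG$ be connected and constructible. Put $D=D_0-2\eps$ and $\nu_e=n_e+\eps_e$, where $D_0$ is an even integer and the $n_e$ are integers. There is a product $Q$ of non-zero rational linear forms in $\eps$ and the $\eps_e$ such that $Q\,e^{L\gamma_E\eps}I_\sG$ is holomorphic at the origin and all its Taylor coefficients are admissible.

In particular, on any line $\eps_e=b_e\eps$ with $b_e\in\mathbb Q$ that is not contained in a pole of $I_\sG$, every Laurent coefficient of $e^{L\gamma_E\eps}I_\sG$ is admissible.
\end{theorem}

Ultraviolet and infrared divergences are allowed. We refer to $\eps$ and the $\eps_e$ as the regulators.

\section{The First Step: Position Space}

Put $s=D/2$, $\lambda=s-1$ and $\omega=\sum_e\nu_e-Ls$. In terms of the Symanzik polynomials $\mathcal U$ and $\mathcal F$, the Lee--Pomeransky representation \cite{LP} reads
\begin{equation}\label{LP}
I_\sG=\frac{\Gamma(s)\,M(\nu,s)}{\Gamma(s-\omega)\prod_e\Gamma(\nu_e)},\qquad
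M(\nu,s)=\int_0^\infty\prod_e\alpha_e^{\nu_e-1}d\alpha_e\ (\mathcal U+\mathcal F)^{-s}.
\end{equation}
The Appendix reduces $M$ to convergent integrals of the same form. For real parameters, convergence implies
\begin{equation}\label{ineq}
0<\nu_e<s,\qquad 0<\omega<s .
\end{equation}

We next define position-space integrals for non-integer $D$. Let $\sH$ be a marked graph with $N$ unmarked vertices and a mark in every component. Place its vertices at points $x_i\in\mathbb C$ and consider the form $\sum_{e=ij}c_e|x_i-x_j|^2$, with $c_e>0$. Let $W_\sH$ be the determinant of its $N\times N$ matrix in the unmarked positions, and let $\cE_\sH$ be its minimum over these positions. With $X_1=|x_2-x_3|^2$ and cyclically, the matrix-tree theorem gives \cite{GPS}
\begin{equation}\label{energy}
\cE_\sH=\frac{\Phi_1X_1+\Phi_2X_2+\Phi_3X_3}{W_\sH}.
\end{equation}
Here $\Phi_i$ is the sum of the products $\prod c_e$ over the spanning two-forests that separate the mark $i$ from the other two. For weights $a_e>0$ and any $X_i>0$, set
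\begin{equation}\label{J}
J_\sH(X_1,X_2,X_3)=\int_0^\infty\prod_e\frac{c_e^{a_e-1}dc_e}{\Gamma(a_e)}\ W_\sH^{-s}\,e^{-\cE_\sH}.
\end{equation}
This function is positive, non-increasing in each $X_i$, and homogeneous of degree $sN-\sum_e a_e$. Hence it is finite everywhere if it is finite at one point. We write $J_\sH(z)=J_\sH(1,u,v)$, which corresponds to $(x_1,x_2,x_3)=(z,1,0)$.

The next lemma is the self-duality of \cite{Jiang,Sdual}, in the form that we need.

\begin{lemma}\label{dual}
Let $M(\nu,s)$ converge for the real parameters $\nu,s$. Form $\sG^+$ from $\sG$ by (O3) at the mark $1$, with an edge of weight $a_0=\omega$, and give the edges of $\sG$ the weights $a_e=s-\nu_e$. Then
\begin{equation}\label{MJ}
\Gamma(s)\,M(\nu,s)=\Gamma(\omega)\prod_{e\in\sG}\Gamma(s-\nu_e)\ J_{\sG^+}(z).
\end{equation}
\end{lemma}
\begin{proof}
The weights are positive by eq.~(\ref{ineq}). If $\sG$ has $V$ vertices, then $\sG^+$ has $N=V-2$, and Euler's formula gives $a_0+\sum_{e\in\sG}a_e-sN=s$. The numerator of eq.~(\ref{energy}) for $\sG^+$ is $T+c_0(\Phi_1+u\Phi_2+v\Phi_3)$, where the $\Phi_i$ belong to $\sG$ and $T$ is the corresponding sum over spanning trees. Substitute $c_e=c_0/\alpha_e$ for $e\in\sG$. Then
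\[
W_{\sG^+}=c_0^N\,\widetilde W(\alpha),\qquad
\cE_{\sG^+}=c_0\,\frac{\mathcal U+\mathcal F}{\widetilde W\prod_e\alpha_e}.
\]
The integral over $c_0$ gives $\Gamma(s)(\widetilde W\prod_e\alpha_e)^s(\mathcal U+\mathcal F)^{-s}$. The factor $\widetilde W$ cancels, and eq.~(\ref{MJ}) follows.
\end{proof}

\section{The Second Step: Integration over the Half-Plane}

By eq.~(\ref{J}), operation (O1) multiplies $J_\sH$ by some $X_i^{-a}$, and (O2) multiplies the functions of the two graphs. It remains to treat (O3).

\begin{lemma}\label{append}
Let $\sH'$ arise from $\sH$ by (O3) at the mark $1$, with an edge of weight $a$. Set $a=0$ if there is no edge. If $\lambda>0$ and every component of $\sH'$ has a mark, then for $z\in\HH$
\begin{align}
J_{\sH'}(z)&=\frac1{\pi\Gamma(\lambda)}\int_\HH d^2w\ |w-\wb|^{2\lambda}\,\kappa_a(w,z)\,J_\sH(w),\label{rec}\\
\kappa_a(w,z)&=\frac1{|\wb-z|^{2a}}\int_0^1\frac{[t(1-t)]^{\lambda-1}\,dt}{(1-t\chi)^a},\qquad
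\chi=\frac{(w-\wb)(\zb-z)}{(\wb-z)(w-\zb)}.\label{ker}
\end{align}
One side of eq.~(\ref{rec}) is finite if and only if the other is.
\end{lemma}
\begin{proof}
Write $\cE_\sH=\sum_iB_iX_i$. Let $\eta$ be the position of the old mark, and let $c$ be the parameter of the new edge, or $0$ if there is none. Put $\Sigma=B_2+B_3+c$. Eliminating $\eta$ last gives $W_{\sH'}=\Sigma\,W_\sH$, and $\cE_{\sH'}$ is the minimum of
\[
E(\eta)=B_1+B_2|\eta|^2+B_3|1-\eta|^2+c|\eta-z|^2 .
\]
Therefore
\[
W_{\sH'}^{-s}e^{-\cE_{\sH'}}=W_\sH^{-s}\int_{\mathbb C}\frac{d^2\eta}\pi\int_0^\infty\frac{\rho^{\lambda-1}d\rho}{\Gamma(\lambda)}\ e^{-E(\eta)-\Sigma\rho}.
\]
The term $\Sigma\rho$ adds $\rho$ to each of the three squared distances in $E$. Change to $w\in\HH$ and $t\in(0,1)$ by
\[
\eta=\operatorname{Re}w+i(2t-1)\operatorname{Im}w,\qquad \rho=t(1-t)|w-\wb|^2 .
\]
Then $d^2\eta\,d\rho=|w-\wb|^2\,d^2w\,dt$, and
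\[
|\eta|^2+\rho=|w|^2,\qquad |1-\eta|^2+\rho=|1-w|^2,\qquad |\eta-z|^2+\rho=|\wb-z|^2(1-t\chi).
\]
All integrands are positive, so we may integrate over $c$ and the $c_e$ first. This gives eq.~(\ref{rec}).
\end{proof}

We now show that such integrals are polylogarithms. The use of a single-valued primitive and Stokes' theorem is due to Schnetz \cite{Sgf}. Banks, Panzer and Pym \cite{BPP} developed it on the disk, for forms with logarithmic poles and with multiple zeta values divided by powers of $2\pi i$. We need poles of any order and cannot divide by $\pi$, so we give a proof.

\begin{lemma}\label{int}
Let $h$ be a function of two distinct points $z,w\in\HH$ which is locally of class $\cP_4$ in $(z,\zb,w,\wb)$. Suppose that, for each $z$, it is absolutely integrable in $w$ and bounded near every real $w\ne0,1$. Then $i\int_\HH h\,d^2w$ is locally of class $\cP_2$ in $(z,\zb)$.
\end{lemma}
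\begin{proof}
Keep $z$ in a small disc.

\emph{A single-valued primitive.} By (P2), choose $F$ of class $\cP_4$ with $\partial F/\partial\wb=h$, for $w$ near $z$. Let $\Lambda=\log(w-z)+\log(\wb-\zb)=\log|w-z|^2$. By (P3),
\[
h=\sum_{n,j}h_{nj}(w)\,(\wb-\zb)^n\Lambda^j,\qquad F=\sum_{n,j}F_{nj}(w)\,(\wb-\zb)^n\Lambda^j ,
\]
with finitely many $j$ and with coefficients of class $\cP_3$ in $(z,\zb,w)$. Subtract $F_{00}$ from $F$, so that $F_{00}=0$. The equations
\[
nF_{nj}+(j+1)F_{n,j+1}=h_{n-1,j}
\]
then express every $F_{nj}$ as a rational linear combination of the $h_{n-1,j'}$. When $w$ circles $z$, both $h$ and $\Lambda$ return to their values. So do the $h_{nj}$, by uniqueness of the expansion, and hence so does $F$. This loop generates the fundamental group of $\HH\setminus\{z\}$, so $F$ is single-valued there.

\emph{The real axis.} Near a real point other than $0,1$, expand $h$ in terms $(\wb-w)^k\log^j(\wb-w)$ by (P3). Since $h$ is bounded, there are no terms with $k<0$, or with $k=0$ and $j>0$. Integration in $\wb$ shows that the same holds for $F$. Thus $F$ extends continuously to each of the three real intervals, with boundary values of class $\cP_3$.

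\emph{Stokes' theorem.} Remove from $\HH$ the points within distance $\delta$ of $0$, $1$ or $z$, and those with $|w|>1/\delta$. On the remaining region $\Omega_\delta$,
\[
2i\int_{\Omega_\delta}h\,d^2w=\oint_{\partial\Omega_\delta}F\,dw .
\]
We show that each part of the boundary gives an expansion in $\delta^k\log^j\delta$ whose constant term is of class $\cP_2$.

The three real segments have this property by (P2) and (P3).

On the circle about $z$, the $F_{nj}$ are Laurent series in $w-z$. Only the terms $(w-z)^{n-1}(\wb-\zb)^n\Lambda^j$ contribute, and they give multiples of $\delta^{2n}\log^j\delta$. The constant term vanishes because $F_{00}=0$.

On the semicircle about $0$, put $w=\delta e^{i\theta}$ and $\tau=\wb/w=e^{-2i\theta}$. By (P3),
\[
F=\sum_{k,j}b_{kj}(\tau)\,w^k\log^jw .
\]
Near the ends $\theta=0,\pi$ we use the joint expansion in $w$ and $\tau-1$. By the behaviour on the real axis, it has no terms that are unbounded at $\tau=1$. The series therefore converges uniformly for $0\le\theta\le\pi$ and can be integrated term by term. Up to orientation, the constant term is
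\[
\sum_j\int b_{-1,j}(\tau)\Big(-\frac{\log\tau}2\Big)^j\Big(-\frac{d\tau}{2\tau}\Big),
\]
taken along the unit circle from $1$ to $1$. Each $b_{-1,j}$ is a sum of products of a function of $\tau$ of class $\cP_1$ and a function of $(z,\zb)$ of class $\cP_2$. By (P2) and (P3), the integral is of class $\cP_2$. The semicircles about $1$ and $\infty$ are treated in the same way, after applying $t\to1-t$ or $t\to1/t$ to all four variables.

The left side of Stokes' formula has a limit as $\delta\to0$. This limit must equal the sum of the constant terms.
\end{proof}

\section{Assembling the diagrams}

\subsection{Proof of Theorem \ref{main}}

By Lemma~\ref{conv} of the Appendix, it suffices to treat an integral $M(\nu,s)$ that converges for all small regulators. The graph $\sG^+$ is constructible. By eq.~(\ref{ineq}), its weights and $\lambda$ are positive integers when the regulators vanish.

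Let $\sH$ be any graph that occurs in the construction of $\sG^+$. Every component of $\sH$ has a mark, because $\sG^+$ is connected and unmarked vertices receive no further edges. By Lemma~\ref{dual}, $J_{\sG^+}$ is finite for small real regulators. Reading the construction backwards and using positivity, we see that $J_\sH$ is finite too.

Apart from gamma factors, the regulators enter eqs.~(\ref{J})--(\ref{ker}) only linearly in exponents. For complex regulators in a small polydisc, each integrand is therefore bounded by a constant times the sum of its values at finitely many real points. So $J_\sH$ is holomorphic in the regulators and in the $X_i$ for $\operatorname{Re}X_i>0$. Its Taylor coefficients are real and real-analytic for $u,v>0$. The same bound lets us expand eq.~(\ref{rec}) under the integral sign, and every term is absolutely integrable.

We claim that $e^{N\gamma_E\eps}J_\sH(z)$ has admissible Taylor coefficients. By homogeneity, a relabelling of the marks acts through $z\to1-z$ and $z\to1/z$ and multiplies by powers of $u$ and $v$. The claim therefore does not depend on the labelling. It holds for the graph without edges, where $J=1$, and (O1) and (O2) preserve it.

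For (O3) we use eq.~(\ref{rec}). The Taylor coefficients of the integral in eq.~(\ref{ker}) are of class $\cP_1$ in $\chi$. Indeed, after the substitution $t'=t\chi$ their integrands are of class $\cP_2$ in $(\chi,t')$, and (P2) and (P3) apply. The variable $\chi$ is a cross ratio of $z,\zb,w,\wb$. It lies in $(0,1)$ for $w\ne z$, and it tends to $0$ on the real axis. Hence every Taylor coefficient of
\[
|w-\wb|^{2\lambda}\,\kappa_a(w,z)\,e^{N\gamma_E\eps}J_\sH(w)
\]
is single-valued and locally of class $\cP_4$. It is bounded near real $w\neq0,1$, because $\lambda\ge1$ at the origin. Lemma~\ref{int} shows that $i$ times its integral is of class $\cP_2$.

For an integer $n$, the function $e^{\gamma_Ex}\Gamma(n+x)$ and its inverse have Laurent coefficients in $\cZ$. In particular, $e^{\gamma_E\eps}/\Gamma(\lambda)$ has coefficients in $\cZ$. So $i\pi f$ is of class $\cP_2$ for every Taylor coefficient $f$ of $e^{(N+1)\gamma_E\eps}J_{\sH'}$. By Lemma~\ref{real}, $f$ is admissible. This proves the claim.

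Finally, combine eqs.~(\ref{LP}) and (\ref{MJ}). The small parts of the arguments of the gamma functions, counted with signs, add up to $(L-N)\eps$, where $N=V-2$. The gamma functions thus give $e^{(N-L)\gamma_E\eps}$ times a series over $\cZ$, divided by linear forms. Together with the claim for $\sG^+$, this proves the first statement.

If a line lies in no pole, the factors of $Q$ that vanish on it divide the power series. Division by a rational linear form only takes rational combinations of the coefficients. This proves the second statement. \qed

\subsection{The crossed ladders}

Let $C_L$ be the $L$-loop crossed ladder with unit powers in $D=4$. In our normalization the result of \cite{UD} is
\begin{equation}\label{C2}
C_2=\frac{P^2}{d^{\,2}},\qquad P=2\,\mathrm{Li}_2(z)-2\,\mathrm{Li}_2(\zb)+\log u\,\log q,
\end{equation}
where from now on
\[
r=\frac z\zb,\qquad q=\frac{1-z}{1-\zb},\qquad d=z-\zb .
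\]
The planar ladders have four letters at every loop order \cite{UDladder}. The agreement with the planar alphabet found in \cite{ADW} ends at two loops.

\begin{proposition}\label{sharp}
For every $L\ge3$, the crossed ladder $C_L$ needs all five letters of eq.~(\ref{alph}).
\end{proposition}
\begin{proof}
Regard $C_L$ as a function of $x=-p_2$. Adding a rung gives
\[
C_{L+1}(x)=\int\frac{d^4y}{\pi^2}\,\frac{C_L(y)}{y^2(y-p_1)^2(y-x)^2}.
\]
By induction, $C_L$ is bounded at infinity and grows at most like a power of a logarithm at $0$ and $p_1$. So these integrals converge, and Theorem~\ref{main} shows that they are admissible. The Laplacian in $x$ acts as $4d^{-1}\partial_z\partial_{\zb}\,d$, whence
\begin{equation}\label{lap}
\partial_z\partial_{\zb}\,(d\cdot C_{L+1})=-\frac{d\cdot C_L}{uv}.
\end{equation}
Differentiation creates no letters, so $C_{L+1}$ needs every letter that $C_L$ needs. Since $C_2$ needs the first four, it remains to show that $C_3$ needs $d$.

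If it did not, every branch of $d\cdot C_3$ would be meromorphic at generic points of $z=\zb$. The operator $\partial_z\partial_{\zb}$ turns a pole of order $k\ge1$ on this line into one of order $k+2$, so it never produces a simple pole. Now continue $\zb$ around $0$ and then $z$ around $1$. This turns $P$ into
\[
P+2\pi i(\log q-\log r)+(2\pi i)^2,
\]
which equals $(2\pi i)^2$ at $z=\zb$. On this branch the right side $-P^2/(d\,uv)$ of eq.~(\ref{lap}) has a simple pole, a contradiction.
\end{proof}

\subsection{Massless propagators}

\begin{proposition}\label{prop}
Let $\sG$ be a connected propagator graph, obtained by cutting any edge $e_0$ of a constructible graph $\sG_0$, and set $p^2=1$. Then Theorem~\ref{main} holds for $I_\sG$ with all coefficients in $\cZ$.
\end{proposition}
\begin{proof}
Here $\mathcal U+\mathcal F$ is the first Symanzik polynomial of $\sG_0$ at $\alpha_{e_0}=1$. By Lemma~\ref{conv} we may again assume that $M$ converges. Give $e_0$ the weight $\omega$ and the other edges the weights $s-\nu_e$. Form $\sH$ from $\sG_0$ by (O3) at the mark $1$, without an edge. Then $N=V-2$, and $\cE_\sH=T/W_\sH$, where $T$ is the sum over the spanning trees of $\sG_0$.

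The substitution $c_e=c_{e_0}/\alpha_e$ gives eq.~(\ref{MJ}) with $\sH$ in place of $\sG^+$. By Sec.~6.1 the coefficients are admissible. They are constants, so they lie in $\cP_0=\cZ+i\pi\cZ$ by (P3). Being real, they lie in $\cZ$.
\end{proof}

The non-planar three-loop propagator closes to $K_{3,3}$, which is constructible. Panzer proved that its coefficients are alternating Euler sums, and found only multiple zeta values in his computation through $\eps^4$ \cite{Pprop}. Proposition~\ref{prop} shows that multiple zeta values suffice at every order.

For four-loop propagators, Theorem 1.2 of \cite{Pprop} allows alternating sums for the cuts of the cube and of four non-planar vacuum graphs. Three of these four graphs are constructible. To obtain them, start from $K_{2,3}$, apply (O3) with an edge at one, two or three marks, and join the marks pairwise. Only the cube and the M\"obius ladder on eight vertices remain.

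\section{Reconstruction of the Symbol from a single cut}

We use $u,v,r,q,d$ as a rational basis of letters and omit tensor signs inside words. Let $[w]$ denote the coefficient of the word $w$ in $\cS(f)$.

\begin{theorem}\label{symb}
Let $f$ be admissible and of length $n\ge1$, for example a coefficient in Theorem~\ref{main}. Then
\begin{equation}\label{first}
\cS(f)=u\otimes A+v\otimes B ,
\end{equation}
where $2\pi iA$ and $2\pi iB$ are the parts of length $n-1$ of $\Disc_uf$ and $\Disc_vf$. The cut $A$ determines every coefficient except $[v^n]$, through the relations
\begin{equation}\label{recur}
\begin{aligned}
{}[a\,vu\,b]&=[a\,uv\,b]-[a\,rq\,b]+[a\,qr\,b],\\
[a\,vr\,b]&=[a\,rv\,b]-[a\,uq\,b]+[a\,qu\,b],\\
[a\,vq\,b]&=[a\,qv\,b]+\tfrac12[a\,qd\,b]-\tfrac12[a\,dq\,b],\\
[a\,vd\,b]&=[a\,dv\,b],
\end{aligned}
\end{equation}
which hold for all words $a$ and $b$.
\end{theorem}
\begin{proof}
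The function $f$ is holomorphic and single-valued near the set where $u,v>0$. It is therefore unchanged along three loops. The first is a small loop around $z=\zb$ near a point of $(0,1)$. The other two are small circles of $z$ around $0$ and around $1$, with $\zb$ complex conjugate, displaced slightly to avoid $z=\zb$. Eq.~(\ref{mono}) gives in turn
\[
\cS_{z-\zb}=0,\qquad \cS_z=\cS_{\zb},\qquad \cS_{1-z}=\cS_{1-\zb}.
\]
This is eq.~(\ref{first}), and eq.~(\ref{mono}) also identifies $A$ and $B$.

Write $x\wedge y$ for the wedge product of the logarithmic differentials. Direct calculation gives
\[
r\wedge q=-u\wedge v,\qquad u\wedge q=v\wedge r,\qquad q\wedge d=-\tfrac12\,v\wedge q,\qquad r\wedge d=-\tfrac12\,u\wedge r .
\]
The remaining six products are linearly independent. Indeed, $u\wedge d$ and $v\wedge d$ have independent residues on $z=\zb$, while $u\wedge v$, $v\wedge r$, $v\wedge q$ and $u\wedge r$ span the four forms with denominators $(z-\sigma)(\zb-\sigma')$, $\sigma,\sigma'\in\{0,1\}$. The coefficients of $u\wedge v$, $v\wedge r$, $v\wedge q$ and $v\wedge d$ in the integrability condition give eq.~(\ref{recur}).

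Consider a word other than $v^n$ that begins with exactly $m$ letters $v$. For $m=0$, its coefficient is read from $A$ if it begins with $u$, and is zero otherwise. For $m\ge1$, eq.~(\ref{recur}) with $a=v^{m-1}$ expresses it through words that begin with exactly $m-1$ letters $v$. Induction on $m$ completes the proof.
\end{proof}

Eq.~(\ref{first}) is the first-entry condition \cite{GMSV}, whose link to single-valuedness is known \cite{CD}. With Theorem~\ref{main}, it proves for all our diagrams the formula stated without proof in Appendix A.2 of \cite{ADW}. Eq.~(\ref{recur}) replaces the term-by-term completion of the symbol used there.

As an example, take eq.~(\ref{C2}) and omit the prefactor $d^{-2}$. We have $\cS(P)=uq-vr$, and the leading part of the discontinuity of $P^2$ is $4\pi i\,P\log q$. Hence
\[
A=4\,uqq+2\,quq-2\,qvr-2\,vqr-2\,vrq .
\]
The step $m=1$ gives $[vuqr]=[vurq]=[vruq]=-2$ and $[vrvr]=2$. The step $m=2$ gives $[vvrr]=[vrvr]-[vuqr]=4$. All other coefficients produced by the recursion vanish, so
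\[
B=4\,vrr+2\,rvr-2\,ruq-2\,urq-2\,uqr
\]
up to a multiple of $vvv$. The sum $u\otimes A+v\otimes B$ is the shuffle square of $uq-vr$, as it should be.

\section{Reconstruction of the full function}

The symbol does not see the terms of lower length. They too are fixed by the cut, and the remaining freedom can be given exactly.

\begin{theorem}\label{full}
Two admissible functions have the same $\Disc_u$ if and only if they differ by a finite sum
\begin{equation}\label{amb}
\sum_kR_k(u,v)\log^kv ,
\end{equation}
where the $R_k$ are Laurent polynomials. If in addition both functions are $o(1/u)$ as $u\to0$ and $o(1)$ as $u\to\infty$, at each fixed $v$, then they are equal.
\end{theorem}
\begin{proof}
The sum (\ref{amb}) has no discontinuity in $u$. Conversely, let $g$ be the difference of the two functions, and let $n$ be its length. It is unchanged along the three loops of Sec.~7 and along the loop that defines $\Disc_u$. The proof of Theorem~\ref{symb}, with $A=0$, then gives $\cS(g)=R\,v^{\otimes n}$ with $R\in\mathbb C\otimes\cO_2$. The function $g-R\log^nv/n!$ has smaller length and is unchanged along the same four loops. By induction, $g$ has the form (\ref{amb}) with $R_k\in\mathbb C\otimes\cO_2$.

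The powers of $\log v$ are linearly independent over the rational functions, also after restriction to $z=\zb$. Since $g$ is symmetric in $z,\zb$ and regular at $z=\zb$, so is each $R_k$. Hence $R_k$ is a polynomial in $u^{\pm1}$, $v^{\pm1}$ and $z+\zb=1+u-v$.

At fixed $v$, the function $g$ is thus a Laurent polynomial in $u$. If it obeys both bounds, it vanishes.
\end{proof}

The function $C_2$ obeys both bounds. It is therefore the only admissible function with its cut and this behaviour. In particular, the constant of weight four, which was obtained numerically in \cite{ADW}, is not independent data.

\section{Discussion and Conclusions}

The work of \cite{ADW} established the Hopf algebra method for one non-planar diagram at order $\eps^0$. We have proved that its premises hold for every constructible diagram, at every order in the regulators. The coefficients are single-valued polylogarithms with five letters, and their constants are multiple zeta values. One cut determines each of them up to the terms (\ref{amb}). Scalar products in the numerator are covered as well, since they reduce to integrals of the same graph with shifted powers and dimension \cite{Tarasov}.

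The number of letters does not grow with the number of loops or with the genus. The reason is that gluing, the source of non-planarity, is a product in position space, while appending an edge involves only the points $0,1,\infty,z,\zb,w,\wb$. Proposition~\ref{sharp} shows that the five letters cannot be reduced to four.

Some condition on the graph is necessary, because the three-loop graph $\Delta_{3,5}$ of \cite{Pdiv} contains the letter $1-z\zb$. We do not claim that the constructible graphs form the largest class with five letters. Finding that class remains open, as does the question of alternating sums for the cube and the M\"obius ladder.

\appendix
\section{Appendix}
\subsection{Removal of the Divergences}

The following partial integration is known \cite{NP,Pdiv}. We include it to make the coefficients explicit.

Write $\mathcal U+\mathcal F=\sum_mg_m\alpha^m$, where $g_m\in\{1,u,v\}$. If the Newton polytope of this polynomial is not of full dimension, the integral is scaleless and vanishes. Otherwise, write its facet inequalities as $\mu\cdot m\ge\beta$ with integer $\mu$ and $\beta$, and put $\varphi(\nu,s)=\mu\cdot\nu-\beta s$ for each facet. The integral $M(\nu,s)$ converges absolutely exactly when all $\operatorname{Re}\varphi>0$ \cite{NP}. For real parameters this says that $s>0$ and that $\nu/s$ is interior to the polytope. The polytope lies in the region $0\le m_e\le1$, $L\le\sum_em_e\le L+1$, which gives eq.~(\ref{ineq}).

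\begin{lemma}\label{conv}
Near any integer point, $M(\nu,s)$ is a finite linear combination of integrals $M(\nu+m,s+k)$, with integer $m$ and $k$, that converge for all small regulators. The coefficients are polynomials in $u,v,s$ over $\mathbb Q$, divided by products of non-zero affine forms in $(\nu,s)$ with integer coefficients.
\end{lemma}
\begin{proof}
In the region of convergence, substitute $\alpha_e\to t^{\mu_e}\alpha_e$ and differentiate at $t=1$. The integral does not depend on $t$, so
\[
\varphi(\nu,s)\,M(\nu,s)=s\sum_mg_m\,(\mu\cdot m-\beta)\,M(\nu+m,s+1).
\]
This identity continues meromorphically. In every non-zero term on the right, $\varphi$ has increased by at least one, and no other facet form has decreased. Apply the identity to any facet with $\varphi\le0$ at the given integer point, and repeat. The sum of $\max(0,1-\varphi)$ over the facets decreases at each step. After finitely many steps, all facet forms are positive in every term.
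\end{proof}

A denominator that does not vanish at the integer point expands with rational coefficients. The other denominators are included in $Q$.

\begin{thebibliography}{99}
\bibitem{ABDG} S.~Abreu, R.~Britto, C.~Duhr and E.~Gardi, \emph{From multiple unitarity cuts to the coproduct of Feynman integrals}, arXiv:1401.3546.
\bibitem{Duhr} C.~Duhr, \emph{Hopf algebras, coproducts and symbols: an application to Higgs boson amplitudes}, arXiv:1203.0454.
\bibitem{ADW} B.~Ananthanarayan, A.~B.~Das and D.~Wyler, \emph{The Hopf algebra structure of the two loop three mass non-planar Feynman diagram}, arXiv:2104.00967.
\bibitem{UD} N.~I.~Ussyukina and A.~I.~Davydychev, \emph{New results for two-loop off-shell three-point diagrams}, Phys. Lett. B 332 (1994) 159.
\bibitem{CD} F.~Chavez and C.~Duhr, \emph{Three-mass triangle integrals and single-valued polylogarithms}, arXiv:1209.2722.
\bibitem{Pdiv} E.~Panzer, \emph{On hyperlogarithms and Feynman integrals with divergences and many scales}, arXiv:1401.4361.
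\bibitem{Pthesis} E.~Panzer, \emph{Feynman integrals and hyperlogarithms}, PhD thesis, arXiv:1506.07243.
\bibitem{Bperiods} F.~Brown, \emph{On the periods of some Feynman integrals}, arXiv:0910.0114.
\bibitem{Sgf} O.~Schnetz, \emph{Graphical functions and single-valued multiple polylogarithms}, arXiv:1302.6445.
\bibitem{BS} M.~Borinsky and O.~Schnetz, \emph{Graphical functions in even dimensions}, arXiv:2105.05015.
\bibitem{S7} O.~Schnetz, \emph{$\phi^4$ theory at seven loops}, arXiv:2212.03663.
\bibitem{Jiang} X.~Jiang, \emph{Notes on Fourier transform and its application to three-point momentum-space integrals}, Phys. Rev. D 113 (2026) 036012.
\bibitem{Sdual} O.~Schnetz, \emph{Self-duality of massless scalar three-point amplitudes}, arXiv:2602.21057.
\bibitem{Bmoduli} F.~Brown, \emph{Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009) 371.
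\bibitem{BB} C.~Bogner and F.~Brown, \emph{Feynman integrals and iterated integrals on moduli spaces of curves of genus zero}, arXiv:1408.1862.
\bibitem{Chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977) 831.
\bibitem{LP} R.~N.~Lee and A.~A.~Pomeransky, \emph{Critical points and number of master integrals}, arXiv:1308.6676.
\bibitem{GPS} M.~Golz, E.~Panzer and O.~Schnetz, \emph{Graphical functions in parametric space}, Lett. Math. Phys. 107 (2017) 1177.
\bibitem{BPP} P.~Banks, E.~Panzer and B.~Pym, \emph{Multiple zeta values in deformation quantization}, arXiv:1812.11649.
\bibitem{UDladder} N.~I.~Ussyukina and A.~I.~Davydychev, \emph{Exact results for three- and four-point ladder diagrams with an arbitrary number of rungs}, Phys. Lett. B 305 (1993) 136.
\bibitem{Pprop} E.~Panzer, \emph{On the analytic computation of massless propagators in dimensional regularization}, arXiv:1305.2161.
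\bibitem{GMSV} D.~Gaiotto, J.~Maldacena, A.~Sever and P.~Vieira, \emph{Pulling the straps of polygons}, arXiv:1102.0062.
\bibitem{Tarasov} O.~V.~Tarasov, \emph{Connection between Feynman integrals having different values of the space-time dimension}, Phys. Rev. D 54 (1996) 6479.
\bibitem{NP} L.~Nilsson and M.~Passare, \emph{Mellin transforms of multivariate rational functions}, J. Geom. Anal. 23 (2013) 24.
\end{thebibliography}

\end{document}
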